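# Quantum-limited thermometry of one-dimensional Bose gases from single images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one image can carry essentially all the information that a one-dimensional Bose gas holds about its temperature. For the Lieb–Liniger gas at any repulsion and temperature, we prove that the cloud size after expansion in a waveguide measures the many-body energy of each realization. At long times the error bound is independent of the atom number at fixed density, so the image asymptotically attains the quantum Cramér–Rao bound. For quasi-condensates, we show within Bogoliubov theory that counting atoms after an interaction ramp of finite duration approaches the same bound. Weak density ripples contain less than half of this information, and a quarter in the phonon regime. With ideal counting, a 23 ms ramp gives single-image errors of 3.4–6.6 nK between 25 and 85 nK, where neural-network thermometry reports 10–15 nK.

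## I. Introduction

Most of what is known about an ultracold gas comes from images that destroy it. The cost of a measurement is therefore the number of realizations it needs, which is set by the information in each image.

For one-dimensional (1d) Bose gases, the temperature is usually obtained from density ripples after time of flight [1–3] or from momentum distributions [4]. Møller *et al.* [5] trained a neural network to read it from a single ripple image. They report errors mostly of 10–15 nK between 25 and 85 nK, and need less than a quarter of the images used by the correlation-function fit. Later work includes networks for other geometries [6], Bayesian strategies [7] and snapshot thermometry based on an equation of state [8].

The ultimate precision is fixed by the heat capacity and is attained by a projective measurement of the many-body energy [9]. A coarse energy measurement already retains much of it [10]. We know of no imaging scheme that has been proved to reach this limit for the interacting 1d Bose gas.

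Several ingredients of such a scheme are known. Mean release energies have long been measured by expansion [11], and expansion in 1d reveals the rapidity distribution [12]. A slow decrease of the interaction converts phonons into atoms [13], which can be counted [14]. To reach the quantum limit, however, the error of each individual shot must stay below the thermal energy fluctuations.

In this work we bound that error for two protocols. Section II states the quantum limit and shows why ripples fall short of it. Section III defines the protocols. Section IV gives their precision and compares it with Ref. [5], and Sec. V concludes. The proofs are in the appendices. All results are analytical, and no experiment or simulation is reported.

## II. Theory

### A. The quantum limit

We consider $N$ bosons in a hard-walled box $|z|<L/2$, with

$$H=-\frac{\hbar^2}{2m}\sum_j\partial_j^2+g\sum_{i<j}\delta(z_i-z_j),\qquad g\ge0. \tag{1}$$

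The gas is in the canonical state at $\beta=1/k_BT$. Its energy $E$ has mean $\bar E$, variance $\sigma^2$ and kurtosis $\kappa=\langle(E-\bar E)^4\rangle/\sigma^4$.

For a number $A$ computed from one image, we define the information

$$F[A]=\frac{(T\partial_T\langle A\rangle)^2}{\operatorname{Var}A}. \tag{2}$$

The temperature error per image is $T/\sqrt{F[A]}$. The quantity $F[A]$ is at most the Fisher information of the image about $\ln T$. For any measurement, that is in turn at most [9]

$$F_Q=\beta^2\sigma^2=C/k_B, \tag{3}$$

where $C$ is the heat capacity.

### B. Fluctuations in quasi-condensates

In a quasi-condensate of density $n_{1d}$, we expand to second order in the density fluctuation $\delta n$ and in differences of the phase $\theta$ [15]. With $B=\delta n/(2\sqrt{n_{1d}})+i\sqrt{n_{1d}}\,\theta$ and modes $k=j\pi/L$,

$$H=\sum_k\Big[e_kB_k^\dagger B_k+\frac\mu2(B_k+B_k^\dagger)^2\Big], \tag{4}$$

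where $e_k=\hbar^2k^2/2m$ and $\mu=gn_{1d}$. This is the in-trap model of Ref. [5], with quantum fluctuations retained. It is a bulk description and omits effects of the cloud's edges.

The mode energies are $\varepsilon_k=\sqrt{e_k(e_k+2\mu)}$. With $x_k=\beta\varepsilon_k$,

$$F_Q=\sum_kc_k,\qquad c_k=\frac{x_k^2}{4\sinh^2(x_k/2)}. \tag{5}$$

### C. Information in ripple patterns

To first order in the fluctuations, the density after a free flight of duration $t$ has components

$$\delta n_k(t)=\sqrt{n_{1d}}\,\big(B_ke^{-ie_kt/\hbar}+\text{h.c.}\big).$$

These are commuting, independent Gaussian variables. Their variances depend on $T$ only through the factor $\coth(x_k/2)$. A ripple image is thus a homodyne measurement, whose thermometric performance is known from quantum optics [16].

A centered Gaussian of variance $v$ has Fisher information $(T\partial_T\ln v)^2/2$. Blurring and camera noise cannot increase it. Hence every analysis of weak ripples obeys

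$$F_{\rm rip}\le\sum_k\frac{x_k^2}{2\sinh^2x_k}=\sum_k\frac{c_k}{1+\cosh x_k}<\frac{F_Q}{2}. \tag{6}$$

In a long system with $k_BT\ll\mu$, the sums in Eqs. (6) and (5) become integrals over $x$, equal to $\pi^2/12$ and $\pi^2/3$ with a common prefactor. The ripples then hold at most $F_Q/4$.

For a semitransparent cloud, an objective of numerical aperture NA passes only $k\le2\pi\,\mathrm{NA}/\lambda$. Each mode contributes at most $1/2$, so in addition

$$F_{\rm rip}\le \mathrm{NA}\,L/\lambda. \tag{7}$$

These limits also apply to a neural network. To pass them, the measurement itself must change.

## III. Setup

In ripple thermometry the interaction is switched off suddenly. In both protocols below it fades slowly, so that the thermal energy becomes visible in the atomic velocities.

### A. Expansion in a waveguide

The walls are removed while the transverse confinement stays on. The gas evolves under Eq. (1) on the whole line and is imaged at time $t$. Every atom is recorded, at a position $\tilde z_j$ with $|\tilde z_j-z_j|\le L/2$. The pixels may therefore be as wide as the initial cloud. From the image we compute

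$$Q=\frac{m}{2t^2}\sum_j\tilde z_j^{\,2}. \tag{8}$$

### B. Ramping off the interaction

For quasi-condensates there is a faster protocol. We keep the box and lower the interaction as

$$g(t)=g/b(t)^2,\qquad b(t)=1+\Omega t, \tag{9}$$

with $\hbar\Omega<\mu$. When $b=\mu/\hbar\Omega$, the remaining interaction is switched off. The ramp lasts less than $\mu/\hbar\Omega^2$, independently of $L$. It corresponds to widening the transverse ground state by the factor $b$.

The momentum distribution is then imaged, for example by focusing [4]. Each atom is detected independently with probability $\eta$. Let $\tilde N_k$ be the number detected in mode $k$, that is, with momentum $\pm\hbar k$. For a window $\mathcal W$ of wavenumbers we compute

$$A_{\mathcal W}=\sum_{k\in\mathcal W}\varepsilon_k\tilde N_k. \tag{10}$$

Each atom is thus assigned the energy that its phonon had in the trap.

### C. Combining multiple images

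Given $M$ images, we average the chosen statistic $A$ and solve $\langle A\rangle_{\hat T}=\bar A$ near the working temperature. By the central limit theorem and linearization, $\hat T$ is asymptotically normal with mean $T$ and variance $T^2/(MF[A])$. Within the model, no bias survives at large $M$. By contrast, averaging single-image predictions preserves their bias, which in Ref. [5] is about 15% at 25 nK for the longer flight.

## IV. Results

We first treat the full many-body problem, then the ramp, and finally compare with existing thermometers.

### A. Arbitrary interaction strength

The thermal state is a mixture of real box eigenstates. We may regard each run as drawing an eigenstate, of energy $E$, and then producing an image from it. Averages below refer to this joint distribution. Let $t_0=L\sqrt{Nm/2\bar E}$ be the typical time to cross the box.

**Theorem 1.** *For all $N$, $L$, $T>0$, $g\ge0$ and $t\ge t_0$,*

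$$\langle|Q-E|\rangle\le\delta\equiv310\Big(\frac{\hbar^2\bar E^2}{mL^2}\Big)^{1/3}+\bar E\,\frac{t_0}{t}\Big(7+\ln\frac t{t_0}\Big). \tag{11}$$

The proof, in Appendix A, uses neither weak coupling nor the Bethe ansatz. The first term of Eq. (11) accounts for the sudden removal of the walls and depends only on the energy density. The second accounts for the finite flight time and resolution.

**Corollary.**

*(a) Take any prior supported in an interval of $\beta$ of width $\Delta\beta$, on which $t\ge t_0$, and any loss function with values in $[0,1]$. Insert $Q$ in place of $E$ in the Bayes rule for an ideal energy measurement. The mean loss exceeds the minimum over all quantum measurements of one realization by at most*

$$\tfrac12\,\Delta\beta\,\sup_\beta\delta. \tag{12}$$

*(b) Let $A$ be $Q$ clipped to an interval $[\bar E-W,\bar E+W]$ fixed at the working temperature. For a suitable $W$,*

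$$\frac{F[A]}{F_Q}\ge1-\frac94\Big(\frac{\kappa\,\delta^2}{\sigma^2}\Big)^{1/3}. \tag{13}$$

Both inequalities hold at finite $N$ and are proved in Appendix B.

To read off their large-$N$ behavior at fixed density, coupling and temperature, we take the energy cumulants to be extensive. This is the standard thermodynamics of this gas, which has no phase transition [17]. Then $\sigma\propto\sqrt N$, $\kappa$ is bounded, and the first term of $\delta$ stays bounded. It follows that

$$F[A]/F_Q\to1\qquad\text{whenever}\qquad t/t_0\gg\sqrt N\ln N. \tag{14}$$

For $t/t_0\ge N\ln N$, the fraction of information lost is $O(N^{-1/3})$. Likewise, Eq. (12) vanishes on the scale $\Delta\beta\propto N^{-1/2}$ of the smallest resolvable temperature differences. One coarse image is therefore asymptotically as good as any measurement of the gas, from weak to strong coupling.

### B. Quasi-condensates at finite ramp time

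The constants in Theorem 1 are too large to give a useful guarantee for the clouds of Ref. [5]. For these, the ramp gives a quantitative result.

**Theorem 2.** *In the quadratic theory of Sec. II B, suppose that*

$$\zeta\equiv\max_{k\in\mathcal W}\Big[\frac{\hbar\Omega}{\varepsilon_k}\Big(1+\frac{\hbar\Omega}{\mu}\Big)+2\Big(\frac{\hbar\Omega}{\varepsilon_k}\Big)^2\Big]^2\cosh x_k<1. \tag{15}$$

*Then*

$$F[A_{\mathcal W}]\ge\eta\,\frac{\sqrt{1-\zeta}}{1+\zeta}\sum_{k\in\mathcal W}c_k. \tag{16}$$

The proof is in Appendix C. For a fixed energy window, $\zeta=O(\Omega^2)$ uniformly in $L$. A wide window and a slow ramp therefore bring the right side arbitrarily close to $\eta F_Q$.

The proof also shows where the gain comes from. If the ramp leaves mode $k$ squeezed by $r_k$, counting its atoms gives the information

$$\frac{c_k}{1+\tanh^2(2r_k)\cosh x_k}. \tag{17}$$

A sudden release leaves phonons strongly squeezed, and Eq. (17) reduces to the ripple value in Eq. (6). A slow ramp removes the squeezing and recovers $c_k$.

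### C. Comparison with ripples and neural networks

We take the central benchmark parameters of Ref. [5]: 7000 atoms of $^{87}$Rb, $L=100\,\mu$m, $\omega_\perp=2\pi\times2.1$ kHz, $\mathrm{NA}=0.2$ and $\lambda=780$ nm. With $g=2\hbar\omega_\perp a_s$ and $a_s=5.24$ nm, we have $\mu/k_B=74$ nK and a sound speed $c_s=2.66$ mm/s.

We choose $\Omega=2\pi\times100$ Hz, so that the ramp lasts 23 ms, and the window $20\text{ nK}\le\varepsilon_k/k_B\le5T$. The expression maximized in Eq. (15) is log-convex in $\varepsilon_k$, so its maximum lies at an endpoint. For $T\ge25$ nK, the endpoint values are below 0.19 and 0.15. Hence $F[A_{\mathcal W}]\ge\frac34\eta\sum_{\mathcal W}c_k$.

To evaluate the sums we use

$$\sum_k\to\frac{k_BTL}{\pi\hbar c_s}\int dx\,\sqrt{\frac{1+\sqrt{1+y^2}}{2(1+y^2)}},\qquad y=\frac{xk_BT}{\mu}.$$

At 25, 55 and 85 nK, elementary quadrature gives $F_Q\approx110,\ 198,\ 263$. The window contains about $74,\ 159,\ 223$ of this, and the ripple bound (6) is about $30,\ 59,\ 82$.

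**Table I.** Temperature error per image, $T/\sqrt F$, in nK (rounded).

| Method | 25 nK | 55 nK | 85 nK |
|---|---|---|---|
| Weak ripples, NA = 0.2, any analysis | ≥ 5.0 | ≥ 11 | ≥ 17 |
| Weak ripples, perfect optics, any analysis | ≥ 4.5 | ≥ 7.1 | ≥ 9.4 |
| **23 ms ramp and counting, $\eta=1$** | **≤ 3.4** | **≤ 5.1** | **≤ 6.6** |
| Quantum limit | 2.4 | 3.9 | 5.2 |

The ramp needs 2.1, 4.6 and 6.5 times fewer images than any analysis of weak ripples through this objective. It still gains a factor of at least 1.8 over weak ripples seen with perfect optics.

The networks of Ref. [5] have errors of 10–15 nK in this range, and about 19 nK at 85 nK for the short flight. Even if they are granted 10 nK throughout, the variance of the ramp is smaller by factors of about 9, 4 and 2. This last comparison is indicative, because the reported errors are averaged over atom numbers and box lengths around our values.

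The table has three limitations:

- The ripple rows are first order in the contrast. They suit the 2 ms images of Ref. [5], but do not bound strongly nonlinear ripples.
- The ramp row omits anharmonic terms and diffraction from the edges of the cloud. The window excludes $k\lesssim1\,\mu\mathrm m^{-1}$, where we expect these to matter most, but we have not bounded them.
- The ramp needs a detector with nearly single-atom sensitivity, such as light-sheet fluorescence imaging [18]. Losses multiply the bounds in its row by $\eta^{-1/2}$. False counts are not included.

## V. Conclusion

We have proved that the second moment of one coarse image measures the energy of a Lieb–Liniger gas, with an explicit error bound at every coupling, temperature and atom number. For large systems and long flights, this gives thermometry at the quantum limit, which no other measurement or data analysis can exceed.

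For quasi-condensates, we traced the shortfall of ripple thermometry to the squeezing left by a sudden release. A ramp of tens of milliseconds removes most of it. Within Bogoliubov theory, a weighted atom count then outperforms every analysis of weak ripples, without training.

Both protocols change the measurement, so they do not improve the analysis of existing absorption images. It remains open whether the flight time in Eq. (14) can be reduced to a large fixed multiple of $t_0$ at a small loss of information.

## Appendix A: Proof of Theorem 1

Set $\hbar=m=1$. On the line, $H$ is defined by the quadratic form $\mathfrak h=K+V$, kinetic plus interaction energy, on symmetric functions in $H^1(\mathbb R^N)$. Let $\psi$ be a real normalized box eigenfunction of energy $E$, extended by zero. Define

$$R^2=\sum_jz_j^2,\quad R_0=\tfrac12L\sqrt N,\quad u_0=\sqrt{2E},\quad t_E=L\sqrt{N/2E},\quad q=t_E/t.$$

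Then $R\le R_0$ on the support of $\psi$. Also $R_0u_0=Et_E$ and $R_0^2=Et_E^2/2$.

We show that $Q_0=R^2/2t^2$ rarely exceeds $E$ by much, and that its mean is not much below $E$. Together these force it to concentrate near $E$. Steps 1, 3 and 4 adapt, respectively, the ideas of gradient bounds, maximal-velocity estimates and the pseudo-conformal identity [19].

### 1. The gas near a wall

Define the densities

$$n(z)=\sum_j\int\delta(z-z_j)\,\psi^2,\qquad \tau(z)=\sum_j\int\delta(z-z_j)\,(\partial_j\psi)^2,$$

and let $v(z)\ge0$ be the interaction energy density. By Cauchy–Schwarz, $n'^2\le4n\tau$.

Let $X$ be smooth and supported inside the box. Put $\Phi_s(z)=z+sX(z)$ and

$$\psi^s=\psi\big(\Phi_s(z_1),\dots,\Phi_s(z_N)\big)\prod_j\Phi_s'(z_j)^{1/2}.$$

After a change of variables, $\mathfrak h(\psi^s)$ is smooth in $s$. Its derivative at $s=0$ is $\int[X'(\tau+v)+X''n'/4]$. The eigenvalue equation gives $\mathfrak h(\psi^s)-E\ge-E\|\psi^s-\psi\|^2=-O(s^2)$, so this derivative vanishes. Hence

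$$\tau+v-n''/4=P \tag{A1}$$

for a constant $P$, the pressure.

In particular, $n'$ is absolutely continuous up to the walls. There $n=0$, and also $n'=0$, since otherwise $\tau\ge n'^2/4n$ would not be integrable. Integrating Eq. (A1) gives $PL=2K+V$, so $0<P\le2E/L$.

Where $n>0$, put $w=(n'^2-8Pn)/n^2$. Equation (A1) gives

$$w'=\frac{2n'}{n^2}\Big(4\tau+4v-\frac{n'^2}{n}\Big),$$

and the bracket is nonnegative. Suppose $w>0$ at some point, with $n'>0$ there. To the right, $w$ and $n$ cannot decrease while $n'>0$. Thus $n'^2=wn^2+8Pn$ stays bounded away from zero, and $n$ increases up to the wall. This contradicts $n=0$ there. The case $n'<0$ is symmetric.

Therefore $n'^2\le8Pn$. At distance $d$ from either wall,

$$n\le2Pd^2,\qquad \int_0^d\tau\le Pd+\tfrac14|n'|\le2Pd. \tag{A2}$$

### 2. Removing the walls

The kink of $\psi$ at the walls keeps it outside the domain of $H$, so we smooth it. For $a>0$ define

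$$\xi(z)=\frac{\cosh(z/a)}{\cosh(L/2a)},\qquad\chi=\prod_j[1-\xi(z_j)],\qquad\phi=\chi\psi.$$

Since $\chi$ vanishes on the boundary, $\chi$ times any test function is admissible in the box eigenvalue equation. Integration by parts then shows that $\phi$ is in the domain of $H$, with

$$(H-E)\phi=-\nabla\chi\cdot\nabla\psi-\tfrac12\psi\,\Delta\chi.$$

Let $p_j=\xi(z_j)\prod_{l\ne j}[1-\xi(z_l)]$. Then $p_j\le\xi(z_j)$. Also $\sum_jp_j\le1$, since this is the probability of exactly one success in independent trials. From $|\xi'|\le\xi/a$ and $\xi''=\xi/a^2$ we get $|\partial_j\chi|\le p_j/a$ and $|\Delta\chi|=\sum_jp_j/a^2$. Using Cauchy–Schwarz for the first bound,

$$|\nabla\chi\cdot\nabla\psi|^2\le a^{-2}\sum_j\xi(z_j)(\partial_j\psi)^2,\qquad|\Delta\chi|^2\le a^{-4}\sum_j\xi(z_j).$$

Furthermore, $(1-\chi)^2\le\sum_j\xi(z_j)$.

The function $\xi$ is at most the sum of $e^{-d/a}$ over the two walls. Equation (A2) thus gives $\int\xi n\le8Pa^3$ and $\int\xi\tau\le4Pa$. Consequently,

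$$\|\psi-\phi\|^2\le8Pa^3,\qquad \|(H-E)\phi\|^2\le(2+\sqrt2)^2\frac Pa\le\frac{12P}{a}. \tag{A3}$$

### 3. The cloud cannot expand too fast

Fix $y>0$. Define $\epsilon$ by $u_0+2\epsilon=\sqrt{2(E+y)}$, and put $u=u_0+\epsilon$. Then $y=2\epsilon u$ and $y/2\le u^2-u_0^2\le y$.

Let $h(\rho)=\sqrt{2/\epsilon t}\,\sin(\pi\rho/\epsilon t)$ on $[0,\epsilon t]$ and zero elsewhere. Let $G(\rho)=\int_{-\infty}^\rho h^2$, which rises from 0 to 1. We evaluate both at $\rho=R-R_0-us$.

For $\phi_s=e^{-iHs}\phi$, the continuity equation gives

$$\frac d{ds}\langle\phi_s,G\phi_s\rangle\le\|h\phi_s\|\,\|\nabla(h\phi_s)\|-u\|h\phi_s\|^2\le\frac{\|\nabla(h\phi_s)\|^2-u^2\|h\phi_s\|^2}{2u}.$$

Since $V\ge0$, the identity $\mathfrak h(h\phi_s)=\operatorname{Re}\langle h^2\phi_s,H\phi_s\rangle+\frac12\|h'\phi_s\|^2$ implies

$$\|\nabla(h\phi_s)\|^2\le u_0^2\|h\phi_s\|^2+2\|h\phi_s\|\,\|h(H-E)\phi_s\|+\|h'\phi_s\|^2.$$

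Combining the two and maximizing over $\|h\phi_s\|$,

$$\frac d{ds}\langle\phi_s,G\phi_s\rangle\le\frac1{2u}\Big[\frac{\|h(H-E)\phi_s\|^2}{u^2-u_0^2}+\|h'\phi_s\|^2\Big].$$

Here $h^2\le2/\epsilon t$ and $h'^2\le2\pi^2/(\epsilon t)^3$. The norms $\|\phi_s\|\le1$ and $\|(H-E)\phi_s\|$ are conserved, and $G\phi=0$ at $s=0$. Integration gives

$$\langle\phi_t,G\phi_t\rangle\le\frac{4\|(H-E)\phi\|^2}{y^2}+\frac{8\pi^2(2E+y)}{y^3t^2}.$$

Let $Q_-=(R-R_0)_+^2/2t^2$. At time $t$, we have $G=1$ wherever $Q_->E+y$. We write $\psi=\phi+(\psi-\phi)$ and use Eq. (A3) with $a=y^{-1/2}$, which gives

$$\Pr(Q_->E+y)\le\frac{112P}{y^{3/2}}+\frac{32\pi^2E}{y^3t^2}+\frac{16\pi^2}{y^2t^2}.$$

Now use $\int_0^\infty\min(1,cy^{-p})\,dy=c^{1/p}p/(p-1)$ on each term:

$$\langle(Q_--E)_+\rangle\le70P^{2/3}+10.3\,(E/t^2)^{1/3}+8\pi/t.$$

For $q\le1$ we have $1/t\le\sqrt{2E}/L$. Together with $P\le2E/L$ and $EL^2\ge\pi^2/2$, this yields

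$$\langle(Q_--E)_+\rangle\le155\,(E/L)^{2/3}. \tag{A4}$$

### 4. The mean size

Let $I(s)=\langle R^2\rangle/2$, $K(s)$ and $V(s)$ be taken in the state $\psi_s=e^{-iHs}\psi$. Then $K+V=E$, and $I'(0)=0$ because $\psi$ is real. The virial identity reads

$$I''=2K+V=2E-V. \tag{A5}$$

It holds for our finite-energy states. Indeed, a unitary dilation $D_\ell$ multiplies the forms $K$ and $V$ by $\ell^2$ and $\ell$, so

$$\partial_s\langle\psi_s,D_\ell\psi_s\rangle=i\big[(\ell^2-1)K+(\ell-1)V\big](D_\ell^{-1}\psi_s,\psi_s).$$

Integrating in $s$ and differentiating at $\ell=1$ gives Eq. (A5).

Define

$$J=I-sI'+s^2E=\tfrac12\|(\mathbf z+is\nabla)\psi_s\|^2+s^2V.$$

Then $J'=sV\le J/s$, so $J/s$ does not increase. Since $V\le E$, we have $J(t_E)\le R_0^2/2+Et_E^2/2\le Et_E^2$. Thus $V(s)\le J/s^2\le Et_E/s$ for $s\ge t_E$.

Integrating Eq. (A5) twice gives, for $q\le1$,

$$E-\langle Q_0\rangle\le\frac1t\int_0^tV\,ds\le Eq\,[1+\ln(1/q)]. \tag{A6}$$

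For every $q$, it also gives $\langle R^2\rangle^{1/2}\le R_0+u_0t$.

### 5. Combining the estimates

We have $Q_0-Q_-\le RR_0/t^2$, whose mean is at most $E(q+q^2/2)$. The imaging errors change $R$ by at most $R_0$, so $\langle|Q-Q_0|\rangle\le E(q+3q^2/4)$. Finally,

$$\langle|Q_0-E|\rangle=2\langle(Q_0-E)_+\rangle+E-\langle Q_0\rangle.$$

With Eqs. (A4) and (A6), we obtain for $q\le1$

$$\langle|Q-E|\rangle\le310\,(E/L)^{2/3}+E\,[4q+2q^2+q\ln(1+1/q)]. \tag{A7}$$

This also holds for $q>1$, because then $\langle|Q-E|\rangle\le E+\langle Q\rangle\le E+E(1+q)^2\le E(4q+q^2)$.

At fixed $t$, write $q=\gamma/\sqrt E$ with $\gamma$ constant. The right side of Eq. (A7) is concave in $E$. For the logarithmic term, the derivative of $\sqrt E\ln(1+\sqrt E/\gamma)$ is

$$\frac{\ln(1+\sqrt E/\gamma)}{2\sqrt E}+\frac1{2(\gamma+\sqrt E)},$$

which decreases. By Jensen's inequality, the thermal average is bounded by the value at $\bar E$. There $q=t_0/t\le1$, and $4+2+\ln2<7$ gives Eq. (11). ∎

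## Appendix B: Proof of the Corollary

(a) All thermal states are diagonal in one basis, with weights that depend only on $E$. Any measurement can therefore be simulated from $E$, and the Bayes rule based on $E$ is optimal.

For a prior $\pi$ and any real $e$, define $\pi_e(d\beta)\propto e^{-\beta e}Z(\beta)^{-1}\pi(d\beta)$. Then $\partial_e\pi_e=-(\beta-\langle\beta\rangle_e)\pi_e$. Since $\langle|\beta-\langle\beta\rangle_e|\rangle_e\le\Delta\beta/2$, the total variation distance between $\pi_Q$ and $\pi_E$ is at most $\Delta\beta\,|Q-E|/4$.

Given the eigenstate, $Q$ is independent of $\beta$, so the posterior given both is $\pi_E$. Under $\pi_E$, a decision that is optimal for $\pi_Q$ exceeds the minimal loss by at most twice this distance. Averaging and using Theorem 1 gives Eq. (12).

(b) We have $\partial_\beta\langle A\rangle=-\operatorname{Cov}(A,E)$. Least-squares regression of $E$ on $A$ then gives

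$$1-\frac{F[A]}{F_Q}=\min_{a,b}\frac{\langle(E-aA-b)^2\rangle}{\sigma^2}\le\frac{\langle(E-A)^2\rangle}{\sigma^2}.$$

Let $E_c$ be $E$ clipped to the same interval as $Q$. Then $(A-E_c)^2\le2W|Q-E|$ and $|E-E_c|\le(E-\bar E)^2/4W$. Therefore

$$\langle(E-A)^2\rangle^{1/2}\le\sqrt{2W\delta}+\frac{\sqrt\kappa\,\sigma^2}{4W}.$$

The minimum over $W$ is $\frac32(\kappa\delta^2\sigma^4)^{1/6}$, which gives Eq. (13). ∎

## Appendix C: Proof of Theorem 2

### 1. The measured observable

Let $\hat\Psi$ be the atomic field, and let $f(k)=\int ds\,\tilde f(s)(1-\cos ks)$ be a smooth weight. Its sum over the atomic momenta is exactly

$$\frac12\int ds\,\tilde f(s)\int dz\,[\hat\Psi(z+s)-\hat\Psi(z)]^\dagger[\hat\Psi(z+s)-\hat\Psi(z)].$$

To first order in density fluctuations and phase differences, $\hat\Psi(z+s)-\hat\Psi(z)=e^{i\theta(z)}[B(z+s)-B(z)]$. The factor $e^{i\theta(z)}$ cancels, leaving $\sum_kf(k)N_k$ with $N_k=B_k^\dagger B_k$.

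This is the same truncation that produces the kinetic term of Eq. (4). It needs phase coherence over the range of $\tilde f$, and not over the whole cloud. In practice the window edges should therefore be rounded on a scale larger than the inverse coherence length. The rest of the proof is exact within the quadratic theory.

### 2. Squeezing left by the ramp

Set $\hbar=1$ and fix one mode, with $B=(X+iY)/\sqrt2$ and $\omega^2=e_k^2+2e_k\mu/b^2$. The rescaled quadratures $\tilde X=\sqrt{\omega/e_k}\,X$ and $\tilde Y=\sqrt{e_k/\omega}\,Y$ obey

$$\dot{\tilde X}=\omega(\tilde Y-\alpha\tilde X),\qquad\dot{\tilde Y}=\omega(\alpha\tilde Y-\tilde X),$$

$$\alpha=-\frac{\dot\omega}{2\omega^2}=\frac{\Omega e_k\mu}{(e_k^2b^2+2e_k\mu)^{3/2}}.$$

The function $\alpha$ decreases in time, and $\alpha(0)\le\Omega/2\varepsilon_k$. By Eq. (15), this is below 1 in the window.

Write $\alpha=\tanh d$. For a classical solution, consider

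$$\mathcal I=(\tilde X^2+\tilde Y^2)\cosh d-2\tilde X\tilde Y\sinh d.$$

This form has eigenvalues $e^{\pm d}$ along fixed axes, and it is conserved when $d$ is constant. Hence $|\dot{\mathcal I}|\le|\dot d|\,\mathcal I$.

As $d$ decreases from $d_0$ to $d_f$, the quantity $\tilde X^2+\tilde Y^2$ grows by at most $e^{d_0}e^{d_0-d_f}e^{d_f}=e^{2d_0}$. Returning to $X,Y$ at the end costs at most a further factor $\omega_f/e_k$.

The symplectic map from the initial $(\tilde X,\tilde Y)$ to the final $(X,Y)$ has singular values $e^{\pm r_k}$. We have thus shown $e^{2r_k}\le e^{2d_0}\omega_f/e_k$. Since $\tanh$ is subadditive,

$$\tanh2r_k\le2\alpha(0)+\frac{\mu_f}{e_k+\mu_f},$$

where $\mu_f=\Omega^2/\mu$ is the final value of $\mu/b^2$. Using $1/e_k=(e_k+2\mu)/\varepsilon_k^2\le1/\varepsilon_k+2\mu/\varepsilon_k^2$, the right side is at most the bracket in Eq. (15). Therefore

$$\tanh^2(2r_k)\cosh x_k\le\zeta\qquad(k\in\mathcal W). \tag{C1}$$

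### 3. Counting statistics

The final modes are independent Gaussian states, with principal variances $\nu_ke^{\pm2r_k}$, where $\nu_k=\frac12\coth(x_k/2)$. Wick's theorem gives

$$\langle N_k\rangle=\nu_k\cosh2r_k-\tfrac12,\qquad\operatorname{Var}N_k=\nu_k^2\cosh4r_k-\tfrac14.$$

It follows that

$$x_kT\partial_T\langle N_k\rangle=c_k\cosh2r_k,$$

$$x_k^2\operatorname{Var}N_k=c_k\cosh^2(2r_k)\,[1+\tanh^2(2r_k)\cosh x_k].$$

These two relations prove Eq. (17).

Also $\operatorname{Var}N_k=\langle N_k\rangle(\langle N_k\rangle+1)+\nu_k^2\sinh^22r_k\ge\langle N_k\rangle$. The detected counts therefore satisfy $\langle\tilde N_k\rangle=\eta\langle N_k\rangle$ and

$$\operatorname{Var}\tilde N_k=\eta^2\operatorname{Var}N_k+\eta(1-\eta)\langle N_k\rangle\le\eta\operatorname{Var}N_k.$$

Put $S=\sum_{\mathcal W}c_k\cosh2r_k$. Equation (C1) implies $\cosh2r_k\le(1-\zeta)^{-1/2}$, so

$$T\partial_T\langle A_{\mathcal W}\rangle=\eta k_BT\,S,\qquad\operatorname{Var}A_{\mathcal W}\le\eta(k_BT)^2\frac{1+\zeta}{\sqrt{1-\zeta}}\,S.$$

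Since $S\ge\sum_{\mathcal W}c_k$, Eq. (16) follows. ∎
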